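# Patching local uniformizations in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

## A reduction to equivariant resolution in lower complexity

**Contents.** Chapter 0. Introduction. Chapter 1. Partial resolutions. Chapter 2. Gluing. Chapter 3. Principalization. Chapter 4. Patching. References.

# Chapter 0. Introduction

## §0.1. Overview.

Zariski divided resolution of singularities into two problems. The first, *local uniformization*, asks for a regular center for one valuation at a time. The second, *patching*, asks for a single model on which all the centers are regular.

A resolution algorithm avoids the second problem by choosing its centers canonically. In the Idealistic Filtration Program, this is why Kawanoue and Matsuki [KM10] prove that the pair $(\sigma,\widetilde\mu)$ is independent of choices and upper semi-continuous. Even so, they note that an algorithm for local uniformization needs further work before it gives a global resolution.

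We study the patching problem for local uniformizations about which nothing is known except that they exist. Zariski solved it for threefolds by using the birational geometry of surfaces. We show that the same kind of reduction holds in every dimension and characteristic: patching in dimension $d$ follows from equivariant resolution for varieties whose general orbits have codimension less than $d$. Only two groups occur, $\mathbb G_m$ and $\mathrm{Aff}=\mathbb G_a\rtimes\mathbb G_m$. The results are implications, and §0.3 explains what remains open.

## §0.2. Outline.

Throughout, $k$ is a perfect field and $d\geq1$. A *variety* over a field is an integral quasi-projective scheme. Valuations are trivial on $k$. Ideals are coherent and nonzero, and an ideal and its total transform are denoted by the same letter.

### 0.2.1. Terminology.

A point $x$ of a variety $X$ is *resolved for* an ideal $\mathcal I$ if $\mathcal O_{X,x}$ is regular and $\mathcal I_x$ is generated by a monomial in a regular system of parameters. The other points form the set $\operatorname{Bad}(X,\mathcal I)$. A valuation is *resolved on $X$* if its center is.

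A *pair* $(X,\mathcal I)$ is a variety with an ideal such that $X\setminus V(\mathcal I)$ is regular. A blowup is *admissible* if its center lies in $\operatorname{Bad}(X,\mathcal I)$. Centers of blowups are arbitrary closed subschemes.

* A *strong resolution* of a pair is an admissible blowup all of whose points are resolved for $\mathcal I$.
* A *weak resolution* of $\mathcal I$ is a blowup $\operatorname{Bl}_{\mathcal K}X$ all of whose points are resolved for $\mathcal I\mathcal K$. There is no condition on $V(\mathcal K)$.

A *$G$-pair* is a pair with an action of $G$ preserving the ideal. A blowup of an invariant center is called *equivariant*. The *complexity* of an action is the codimension of a general orbit. For $\mathbb G_m$ acting on $V$, it is $\dim V$ if the action is trivial and $\dim V-1$ otherwise.

### 0.2.2. The two hypotheses.

**$(\mathrm A_d)$** Every $\mathbb G_m$-pair of complexity less than $d$, over $k$ or over the rational function field $k(\gamma)$, has an equivariant strong resolution.

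**$(\mathrm B_d)$** Let $(V,\mathcal A)$ be an $\mathrm{Aff}$-pair over $k$, of dimension $d+1$ and complexity $d-1$, on which $\mathbb G_a$ acts with finite stabilizers. Then there is an equivariant blowup, with center in $V(\mathcal A)$, all of whose points are resolved for $\mathcal A$.

In $(\mathrm B_d)$ the resolved locus need not be preserved. Apart from varieties of dimension less than $d$, both hypotheses concern only birationally ruled varieties.

### 0.2.3. Results.

The first theorem says that resolution is a local problem, and that no compatibility among the local solutions is needed.

**Theorem I.** *Assume $(\mathrm A_d)$. Let $(X,\mathcal I)$ be a pair of dimension $d$ over $k$. Suppose that, for each closed point $x$, the ideal $\mathcal I\mathfrak m_x$ has a weak resolution on some neighborhood of $x$. Then $(X,\mathcal I)$ has a strong resolution.*

The second supplies local solutions on regular varieties.

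**Theorem II.** *Assume $(\mathrm B_d)$. Then every ideal on a regular $d$-dimensional variety over $k$ has a weak resolution near each point. If $(\mathrm A_d)$ also holds, it has a strong resolution.*

The third is the patching theorem.

**Theorem III.** *Assume $(\mathrm A_d)$ and $(\mathrm B_d)$. For a function field $K/k$ of transcendence degree $d$, the following are equivalent.*

1. *Every valuation of $K$ has a regular center on some projective model.*
2. *$K$ has a regular projective model.*
3. *Every pair with function field $K$ has a strong resolution.*

Condition (1) is the weakest form of local uniformization. It concerns the single field $K$, and asks neither for domination of a given model nor for normal crossings.

### 0.2.4. Method.

Given two blowups $X_1,X_2$ of $X$ and a closed set $Z\subset X$, we want a model that resolves what $X_2$ resolves over $Z$ and what $X_1$ resolves elsewhere.

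We place $X_1$ and $X_2$ at the two ends of a $\mathbb G_m$-equivariant modification of $X\times\mathbb A^1$, with coordinate $s$ on $\mathbb A^1$. This modification has complexity $d$, so $(\mathrm A_d)$ does not apply to it. The hypothesis does apply over the non-closed points of $X$, and along most components of $\{s=0\}$ (Chapter 1). We then substitute for $s$ a high power of the ideal of $Z$. The resulting model meets the modification only where we have control (Chapter 2).

For Theorem II we blow up the Taylor coefficients of a polynomial in one variable. The result carries an action of $\mathrm{Aff}$ (Chapter 3). Theorem III follows by combining the two constructions with Zariski's compactness theorem (Chapter 4).

## §0.3. Current status.

### 0.3.1. What is not proved.

We do not prove resolution of singularities, or local uniformization, in positive characteristic. We do not prove $(\mathrm A_d)$ or $(\mathrm B_d)$, and we know no published proof of either in arbitrary characteristic for $d\geq4$. Our conclusions are not equivariant, so the theorems do not form a closed induction on $d$. What they show is that patching in dimension $d$ requires no information about varieties of complexity $d$ beyond local uniformization itself.

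For $d=4$, the closest result to $(\mathrm A_4)$ is due to Martínez-Núñez [MN26]. Over an algebraically closed field, he resolves torus actions of complexity at most three equivariantly. His theorem does not assert that the resolved locus is left unchanged, and we need that property.

### 0.3.2. Earlier work.

Zariski's patching theorem for threefolds [Zar44] is used in positive characteristic by Cossart and Piltant [CP08], and was axiomatized by Piltant [Pil13]. The argument relies on principalization in dimension three, and on factoring birational morphisms of regular surfaces into blowups of points. Birational morphisms of regular threefolds need not factor into blowups with regular centers, so the argument stops there. Here $(\mathrm A_d)$ replaces that factorization and $(\mathrm B_d)$ supplies the principalization. We know no earlier theorem that patches arbitrary local uniformizations in dimension at least four.

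In characteristic zero, Villamayor [Vil92] patches the local resolutions produced by a canonical algorithm. Cossart, Piltant and Schober [CPS26] deduce principalization from an embedded resolution process that depends only on the maximal order locus and on its own history. Perry and Schreieder [PS26] sketch a proof of resolution when the characteristic is large relative to the dimension. None of these results is used below.

Several ideas are borrowed. The family in Chapter 2 is a birational cobordism in the sense of Włodarczyk [Wło00], constructed as in [AKMW02]. Lemma 1.2.1 is the usual localization argument (cf. [Tem08]). The last blowup in Lemma 1.3.1 is a dilatation as in Néron smoothening, and a similar device treats composite valuations in [NS14]. The ideal in Chapter 3 is a one-variable relative of the differential saturation in [KM10].

# Chapter 1. Partial resolutions

This chapter extracts two partial resolution statements in complexity $d$ from hypothesis $(\mathrm A_d)$.

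## §1.1. Basic facts.

**Lemma 1.1.1.**

1. *$\operatorname{Bad}(X,\mathcal I)$ is closed.*
2. *A point resolved for $\mathcal I\mathcal I'$ is resolved for $\mathcal I$. Conversely, suppose $x$ is resolved for $\mathcal I$, and near $x$ the ideal $\mathcal I'$ is invertible with $V(\mathcal I')\subset V(\mathcal I)$. Then $x$ is resolved for $\mathcal I\mathcal I'$.*
3. *A point of $X\times\mathbb A^n$ is resolved for $\mathcal I$ if and only if its image in $X$ is.*

*Proof.* For (1), apply openness of the regular locus to $X$ and to the intersections of the coordinate hypersurfaces. For (2), use that a factor of an invertible ideal is invertible, and that regular local rings are factorial.

In (3) the "if" part is clear. Conversely, regularity and invertibility descend by faithful flatness. The prime factors of a generator of $\mathcal I$ stay prime upstairs, where they belong to a regular system of parameters. They are therefore linearly independent modulo $\mathfrak m^2$ downstairs as well. ∎

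As varieties, $\mathbb G_m$ and $\mathrm{Aff}$ are open in affine spaces. Hence the bad locus of a $G$-pair is invariant for these groups. So are the reduced irreducible components of an invariant closed set, and the schematic closure of an invariant subscheme.

**Lemma 1.1.2.** *Let $\pi:X'\to X$ be the blowup of $\mathcal A$, and let $\mathcal B$ be an ideal on $X'$. Then $\operatorname{Bl}_{\mathcal B}X'\to X$ is a blowup with center in $V(\mathcal A)\cup\pi(V(\mathcal B))$. It is equivariant if both blowups are. In particular, admissible blowups are closed under composition.*

*Proof.* For large $n$ we have $\pi_*(\mathcal A^n\mathcal O_{X'})=\mathcal A^n$, and $\mathcal B\mathcal A^n\mathcal O_{X'}$ is generated by its direct image $\mathcal C\subset\mathcal A^n$. The composite is the blowup of $\mathcal A\mathcal C$, and this ideal has the stated properties. ∎

The next lemma is the principalization of monomial ideals (cf. [Gow05]).

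**Lemma 1.1.3.** *Suppose every point of $W$ is resolved for $\mathcal A$. Let $\mathcal A_1,\mathcal A_2$ be invertible ideals with zero loci in $V(\mathcal A)$. Then some blowup with center in $V(\mathcal A_1)$ makes $\mathcal A_1+\mathcal A_2$ invertible and keeps every point resolved for $\mathcal A$. It is $\mathbb G_m$-equivariant if the data are.*

*Proof.* Write $V(\mathcal A)$ as a union of regular divisors $E_i$ with normal crossings. Write the difference of the divisors of $\mathcal A_1$ and $\mathcal A_2$ as $\sum a_iE_i$. The sum of the ideals is invertible unless there are $i,j$ with $a_i>0>a_j$ and $E_i\cap E_j\neq\emptyset$.

Attach to such indices the numbers $|a_i|,|a_j|$, listed in decreasing order. Blow up an intersection for which this list is lexicographically largest. This separates $E_i$ from $E_j$, and the exceptional divisor has coefficient $a_i+a_j$. Each new list is obtained from an old one by decreasing an entry, so the process terminates. ∎

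## §1.2. Resolution over the non-closed points.

**Lemma 1.2.1.** *Assume $(\mathrm A_d)$. Let $(B,\mathcal A)$ be a $\mathbb G_m$-pair of complexity $d$ over $k$, and let $B\to X$ be an invariant morphism to a variety. After an equivariant admissible blowup, the bad locus lies over finitely many closed points of $X$.*

*Proof.* Let $T$ be the closure of the image of the bad locus. Suppose $T$ has a component of positive dimension, with generic point $\zeta$. Choose an open set $X^\circ\ni\zeta$ and a function $\gamma$ on it whose value at $\zeta$ is transcendental over $k$.

The generic fiber of $\gamma:B|_{X^\circ}\to\mathbb A^1$ is a $\mathbb G_m$-pair of complexity $d-1$ over $k(\gamma)$. Its local rings are local rings of $B$, and it contains every point over $\zeta$. Take the center provided by $(\mathrm A_d)$, and blow up its schematic closure in $B$.

This blowup is equivariant and admissible. The image of the new bad locus is a constructible subset of $T$ not containing $\zeta$, so its closure is smaller than $T$. Noetherian induction finishes the proof. ∎

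## §1.3. Resolution along a divisor.

**Lemma 1.3.1.** *Assume $(\mathrm A_d)$. Let $(B,\mathcal A)$ be a $\mathbb G_m$-pair over $k$. Let $S$ be an irreducible component of $V(\mathcal A)$ that has complexity less than $d$ and is not contained in the bad locus. After an equivariant admissible blowup of $B$, the strict transform of $S$ is disjoint from the bad locus.*

*Proof.* Let $U$ be the resolved locus of $B$. Every center below is invariant and disjoint from $U$, so Lemma 1.1.2 applies to the composite.

**Step 1.** *Make the relevant ideals invertible.*

Let $\mathcal F$ be the ideal of $B\setminus U$. Let $\mathcal D_0,\dots,\mathcal D_m$ be the ideals of the components of $V(\mathcal A)$ meeting $U$, with $\mathcal D_0$ that of $S$.

The ideals $\mathcal A$ and $\mathcal D_i$ are invertible on $U$, so their first Fitting ideals have no zeros on $U$. Blow up these Fitting ideals and $\mathcal F$. A module of generic rank one whose first Fitting ideal is invertible is itself invertible modulo torsion [RG71, I.5.4.3]. Hence the total transforms of $\mathcal A$, $\mathcal F$ and all $\mathcal D_i$ are now invertible.

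We have $V(\mathcal A)\subset V(\mathcal F\mathcal D_0\cdots\mathcal D_m)$. By Lemma 1.1.1(2), it suffices to resolve this product along $S$.

**Step 2.** *Resolve $S$.*

Let $S$ now denote the strict transform, and put $\mathcal H=\mathcal F\mathcal D_1\cdots\mathcal D_m\mathcal O_S$. The pair $(S,\mathcal H)$ is resolved on $S\cap U$. Blow up $B$ along the closed subscheme of $S$ provided by $(\mathrm A_d)$. We may then assume that every point of $S$ is resolved for $\mathcal H$.

**Step 3.** *Make $B$ regular along $S$.*

The ideal $\mathcal S$ of $S$ contains $\mathcal D_0$ and agrees with it on $U$. Hence $\mathcal F^N\mathcal S\subset\mathcal D_0$ for some $N$. Choose $b\geq1$ at least as large as every multiplicity of the divisor of $\mathcal H$, and blow up $\mathcal D_0+\mathcal F^{N+b}$.

Work over an affine open set $\operatorname{Spec}A$ on which $\mathcal F,\mathcal D_0,\mathcal D_i$ have generators $f,y,h_i$. The strict transform $S'$ is isomorphic to $S$ and lies in the chart
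$$A'=A[y'],\qquad y'=y/f^{N+b},$$
and $y'$ vanishes on it. From $f^N\mathcal S\subset(y)$ we obtain
$$\mathcal SA'\subset f^by'A'.\tag{$*$}$$
Thus $A'/(y')$ is a quotient of $A/\mathcal S$, and the map $A/\mathcal S\to A'/(y')\to\mathcal O(S')$ is an isomorphism. So the regular scheme $S'$ is the Cartier divisor $V(y')$, and $A'$ is regular along it.

**Step 4.** *Check that the ideals are monomial.*

Let $x\in S'$. If $f(x)\ne0$, then $x\in U$. Otherwise choose parameters of $S$ at $x$ in which $\mathcal H$ is monomial, and lift them to elements $x_1,\dots,x_r$ of the localization of $A$. Together with $y'$, they form a regular system of parameters of $A'$ at $x$. Below, $u$ denotes various units.

On $S$ we have $f=ux^\alpha$. By $(*)$, the same equation holds in $A'_x$, with another unit. Let $J$ be the support of $\alpha$. On $S$ write
$$h_i=u\,x^{\beta_i}x^{\delta_i},$$
with $\beta_i$ supported in $J$ and $\delta_i$ supported outside $J$.

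The prime $(x_j:j\notin J)$ of $\mathcal O_{S,x}$ is a point of $U$. There the divisors $V(h_i)$ and $S$ are reduced, distinct and have normal crossings. Hence each $x^{\delta_i}$ is $1$ or a single variable, and no variable occurs for two values of $i$.

Since $x^{\beta_i}$ divides $f^b$, relation $(*)$ gives
$$h_i=x^{\beta_i}\bigl(u\,x^{\delta_i}+y'c_i\bigr),\qquad c_i\in A'_x .$$
If $\delta_i=0$, the second factor is a unit. Otherwise we use it as a parameter in place of $x^{\delta_i}$. In the resulting system, $f$, the $h_i$ and $y=f^{N+b}y'$ are all monomials up to units. ∎

# Chapter 2. Gluing

In this chapter we assume $(\mathrm A_d)$ and fix a pair $(X,\mathcal I)$ of dimension $d$ over $k$, with function field $K$.

## §2.1. Statement of the gluing proposition and its proof.

**Proposition 2.1.1.** *Let $Z\subset\operatorname{Bad}(X,\mathcal I)$ be closed, with ideal $\mathcal Z$. Let $X_1=\operatorname{Bl}_{\mathcal J}X$ be an admissible blowup and $X_2=\operatorname{Bl}_{\mathcal K}X$ an arbitrary blowup. Then there is an admissible blowup $X_3\to X$ with the following property. A valuation $v$ of $K$ having a center on $X$ is resolved for $\mathcal I$ on $X_3$ in each of these cases:*

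* *(i) its center is outside $Z$, and $v$ is resolved for $\mathcal I$ on $X_1$;*
* *(ii) its center is in $Z$, and $v$ is resolved for $\mathcal I\mathcal Z\mathcal K$ on $X_2$.*

*Proof.* Replacing $\mathcal K$ by $\mathcal I\mathcal K$ does not change $X_2$ at the points occurring in (ii). So we may assume $V(\mathcal I)\subset V(\mathcal K)$.

**Step 1.** *Construct a cobordism.*

Let $\mathbb G_m$ act on $X\times\mathbb A^1$ by scaling $s$, and set
$$\mathcal A=\mathcal I\mathcal Z\cdot(s).$$
Let $B_1$ be the blowup of $\mathcal K+(s)$. For an open set $\operatorname{Spec}A\subset X$ and a nonzero $g\in\mathcal K$, it has the chart
$$\operatorname{Spec}A[\mathcal K/g][\tau],\qquad s=g\tau .$$
These charts form an open set $L$, which is a line bundle over $X_2$. Its zero section is the strict transform of $X\times\{0\}$. The equation $s=g\tau$ shows:

> $(\dagger)$ A point of $L$ is resolved for $\mathcal A$ if its image in $X_2$ is resolved for $\mathcal I\mathcal Z\mathcal K$.

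On $L\cap\{s\neq0\}$ the ideal $\mathcal K$ is trivial, and hence so is $\mathcal J$. Therefore the schematic closure of $V(\mathcal J)\times\mathbb G_m$ in $B_1$ misses $L$. Let $B_2$ be the blowup of this closure. Then
$$L\subset B_2,\qquad B_2\cap\{s\ne0\}=X_1\times\mathbb G_m,$$
and $(B_2,\mathcal A)$ is a $\mathbb G_m$-pair of complexity $d$.

**Step 2.** *Resolve it partially.*

By Lemma 1.2.1, after an equivariant admissible blowup the bad locus lies over a finite set $\Sigma$ of closed points of $X$. Call a component of $V(s)$ *horizontal* if its image in $X$ is not contained in $Z\cup\Sigma$. The generic point of such a component is resolved.

All centers so far lie over $V(\mathcal K)$. So exactly one component dominates $X$, namely the strict transform $S_0$ of $X\times\{0\}$.

Let $S\ne S_0$ be horizontal, and let $w$ be the order of vanishing along $S$. As $S$ does not dominate $X$, some $a\in K^\times$ has $w(a)>0$. The function
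$$s^{w(a)}/a^{w(s)}$$
restricts to a nonzero rational function on $S$ of nonzero weight. Thus the action on $S$ is nontrivial. Since $\dim S=d$, its complexity is $d-1$.

Apply Lemma 1.3.1 to these components in turn. Admissibility ensures that a component already treated is not disturbed. All new centers lie over $\Sigma$, so no new horizontal component appears. We obtain an equivariant admissible blowup $B\to B_2$. If $H\subset B$ is the union of the horizontal components, then

> $(\ddagger)$ every point of $H\setminus S_0$ is resolved for $\mathcal A$.

Let $B^\circ$ be the part of $B\setminus H$ lying over $X\setminus(\Sigma\setminus Z)$. On this open set $V(s)\subset V(\mathcal Z)$. Fix $M\geq2$ such that
$$\mathcal Z^{M-1}\mathcal O_{B^\circ}\subset(s).\tag{$\star$}$$

**Step 3.** *Substitute $\mathcal Z^M$ for $s$.*

On the resolved locus of $B$, apply Lemma 1.1.3 to $(s)$ and $\mathcal Z^M$. Blow up the schematic closure of the resulting center, and then blow up $\mathcal Z\cdot((s)+\mathcal Z^M)$. We get an equivariant morphism $B'\to B$. The ideals $\mathcal Z$ and $(s)+\mathcal Z^M$ are invertible on $B'$, and every point of $B'$ above a resolved point of $B$ is resolved.

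By Lemma 1.1.2, $B'$ is the blowup of $X\times\mathbb A^1$ along a homogeneous ideal $\mathcal L=\bigoplus_j\mathcal L_js^j$ with
$$V(\mathcal L)\subset\{s=0\}\cup\bigl(\operatorname{Bad}(X,\mathcal I)\times\mathbb A^1\bigr).$$
Indeed, the complement of the right-hand side is resolved for $\mathcal A$, and none of our centers meets it. Define
$$\mathcal N=\sum_j\mathcal L_j\mathcal Z^{Mj},\qquad X_3=\operatorname{Bl}_{\mathcal Z\mathcal N}X .$$
Outside $Z$, the ideal $\mathcal N$ is the restriction of $\mathcal L$ to $s=1$. Hence $X_3\to X$ is admissible.

**Step 4.** *Compare the local rings of $X_3$ and $B'$.*

Let $v$ have center $x\in X$. Put $A=\mathcal O_{X,x}$, and choose $f\in\mathcal Z_x$ of least value, with $f=1$ if $x\notin Z$. Set $r=s/f^M$ and extend $v$ to $K(s)=K(r)$ by
$$\widetilde v\Bigl(\sum c_ir^i\Bigr)=\min_i v(c_i).$$
Let $R$ be the local ring of $X_3$ at the center of $v$, and $\widetilde R$ the local ring of $B'$ at the center of $\widetilde v$. We claim that
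$$\widetilde R=R[r]_{\mathfrak m_RR[r]}.$$

By the universal property of blowing up, $\widetilde R$ is the smallest local ring dominated by $\widetilde v$ that contains $A[s]$ and makes $\mathcal L$ principal. It contains $C=A[\mathcal Z/f]$, since $\mathcal Z\widetilde R$ is principal. It contains $r^{\pm1}$, since $(s,f^M)\widetilde R$ is principal and both generators have the same value.

In $C[r^{\pm1}]$ the ideals $\mathcal L$ and $\mathcal N$ have the same extension, because $s^j=r^jf^{Mj}$. Finally, $R$ is the smallest local ring dominated by $v$ that contains $C$ and makes $\mathcal N$ principal. Each side of the claimed equality therefore contains the other.

By Lemma 1.1.1, $v$ is resolved for $\mathcal I$ on $X_3$ as soon as $\widetilde v$ is resolved for $\mathcal A$ on $B'$. By Step 3, it suffices that $\widetilde v$ be resolved on $B$.

**Step 5.** *Locate the center of $\widetilde v$.*

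*Case (i).* Here $r=s$. The center of $\widetilde v$ on $B_2$ is a point of $X_1\times\mathbb G_m$ above the center of $v$, and $\mathcal A=\mathcal I$ there. This point is resolved, and the admissible blowup $B\to B_2$ is an isomorphism over it.

*Case (ii).* Here $v(f)>0$, so
$$\widetilde v(s)=Mv(f)>(M-1)v(f).$$
By $(\star)$, the center of $\widetilde v$ on $B$ is not in $B^\circ$. It lies over $Z$, so it belongs to $H$. If it is not on $S_0$, it is resolved by $(\ddagger)$.

If it is on $S_0$, its image in $B_2$ lies in $L$, above the center of $v$ on $X_2$. That image is resolved by $(\dagger)$, and again $B\to B_2$ is an isomorphism over it. ∎

**Remark 2.1.2.** The variety $B$ may well stay singular over $\Sigma$. The choice of $M$, which does not depend on $v$, keeps the valuations in (i) and (ii) away from these singularities.

## §2.2. Proof of Theorem I.

Apply Lemma 1.2.1 to $B=X$ with the trivial action. We get an admissible blowup $X_1\to X$ whose bad locus maps onto a finite set $Z\subset\operatorname{Bad}(X,\mathcal I)$ of closed points.

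Suppose $x\in Z$. Near $x$ we have $\mathcal Z=\mathfrak m_x$. Take an ideal defining a weak resolution of $\mathcal I\mathfrak m_x$ near $x$, and extend it in any way to an ideal $\mathcal K$ on $X$.

Every point of a model is the center of a valuation. So Proposition 2.1.1 gives an admissible blowup whose bad locus lies over $Z\setminus\{x\}$. Taking this blowup as the new $X_1$ and repeating, we remove all points of $Z$. ∎

# Chapter 3. Principalization

In this chapter we assume $(\mathrm B_d)$ and prove Theorem II. We write $W=\mathbb A^d_k$, with coordinates $y=(y_1,\dots,y_{d-1})$ and $z$.

## §3.1. Removing diagonalizable stabilizers.

We use the following form of Bergh's destackification theorem [Ber17, Theorem 1.2], which holds in every characteristic.

**Theorem 3.1.1 (Bergh).** *Let $\mathcal Y$ be a smooth algebraic stack of finite type over $k$, with finite inertia and diagonalizable stabilizers. Let $\mathcal E$ be a simple normal crossings divisor on $\mathcal Y$, called the boundary. There is a finite sequence of*

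* *blowups in smooth centers having normal crossings with the boundary, each exceptional divisor being added to the boundary, and*
* *root constructions along boundary components,*

*after which the coarse space is smooth and the image of the boundary in it has simple normal crossings.*

A root construction does not change the coarse space, and a blowup induces a projective morphism of coarse spaces.

## §3.2. The blowup of the Taylor coefficients.

**Proposition 3.2.1.** *For every nonzero $f\in k[y,z]$, the ideal $(f)$ has a weak resolution on $W$.*

*Proof.* We may assume $f$ is not constant. After a polynomial change of coordinates and a scaling, it is monic in $z$, of degree $m\geq1$.

**Step 1.** *Construct an $\mathrm{Aff}$-pair.*

Let $\mathrm{Aff}$ act on $W\times\mathbb A^1$ by
$$(c,\lambda)\cdot(y,z,s)=(y,\ z+cs,\ \lambda s).$$
Consider the polynomial
$$F(T)=f(y,z+Ts)=\sum_{j=0}^m s^jf_j\,T^j .$$
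Here $f_j$ is the $j$-th Hasse derivative in $z$, so $f_0=f$ and $f_m=1$. The element $(c,\lambda)$ replaces $F(T)$ by $F(c+\lambda T)$. Thus $F$ defines an equivariant rational map to the projective space $\mathbb P^m$ of polynomials of degree at most $m$.

Take the closure of its graph, which is the blowup of $(s^jf_j)_{0\le j\le m}$. Let $V$ be the open subset lying over the nonconstant polynomials.

The variety $V$ is invariant, and $V\cap\{s\neq0\}=W\times\mathbb G_m$. So $(V,(s))$ is an $\mathrm{Aff}$-pair of dimension $d+1$ and complexity $d-1$. A translation that fixes a nonconstant polynomial up to a scalar permutes its roots. Hence $\mathbb G_a$ acts on $V$ with finite stabilizers.

By $(\mathrm B_d)$, there is an equivariant blowup $V'\to V$, with center in $V(s)$, all of whose points are resolved for $(s)$.

**Step 2.** *Divide an open subset by $\mathbb G_m$.*

Let $V_0\subset V$ be the $\mathbb G_m$-invariant open set where the constant coefficient is nonzero, and let $V_0'\subset V'$ be its preimage. Normalize that coefficient to $1$ and call the others $q_1,\dots,q_m$. Then $V_0$ is closed in
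$$W\times\mathbb A^1\times(\mathbb A^m\setminus\{0\}),$$
the coordinate $q_j$ has weight $j$, and
$$s^m=f\,q_m .$$

This equation shows that $V_0\to W\times(\mathbb A^m\setminus\{0\})$ is finite. Consequently the smooth stack $\mathcal Y=[V_0'/\mathbb G_m]$ is representable and projective over the product of $W$ with the weighted projective stack of weights $1,\dots,m$. It has finite inertia, its stabilizers are groups $\mu_n$, and its coarse space is projective over $W$.

The locus $s=0$ is a simple normal crossings divisor on $\mathcal Y$. Its complement is $W\setminus V(f)$.

**Step 3.** *Return to a variety.*

Theorem 3.1.1 gives a projective birational morphism $Y\to W$, with $Y$ smooth, and a simple normal crossings divisor $E\subset Y$. The complement $Y\setminus E$ maps isomorphically onto an open subset of $W\setminus V(f)$.

Write $Y=\operatorname{Bl}_{\mathcal K}W$. After dividing $\mathcal K$ by the greatest common divisor of its elements, we may assume that $V(\mathcal K)$ has codimension at least two. Then the divisor of $\mathcal K\mathcal O_Y$ has no component meeting $Y\setminus E$. Thus $f\mathcal K\mathcal O_Y$ is invertible with zero locus in $E$, as required. ∎

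**Remark 3.2.2.** For $f=z^p+g(y)$ in characteristic $p$, we have $F(T)=f+s^pT^p$. The stabilizer in $\mathbb G_a$ of a polynomial $a+T^p$ is $\alpha_p$. The failure of maximal contact thus enters the construction through nonreduced stabilizers, and $(\mathrm B_d)$ has to allow them.

## §3.3. Proof of Theorem II.

Let $\mathcal I$ be an ideal on a regular variety $X$ of dimension $d$. Since $k$ is perfect, we may shrink $X$ around the given point so that it is affine and étale over $W$.

Let $g_1,\dots,g_n$ be nonzero generators of $\mathcal I$. Each $g_i$ satisfies an equation over $k[y,z]$ with nonzero constant term, and divides that term. So some nonzero $f\in k[y,z]$ is divisible by every $g_i$ in $\mathcal O(X)$.

Let $\operatorname{Bl}_{\mathcal K}W$ be a weak resolution of $(f)$. Its étale pullback $\operatorname{Bl}_{\mathcal K}X$ is resolved for $f\mathcal K$, and each $g_i$ vanishes only inside $V(f)$. Applying Lemma 1.1.3 repeatedly makes $(g_1,\dots,g_n)$ invertible.

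By Lemma 1.1.2, the composite is $\operatorname{Bl}_{\mathcal K'}X$ with $V(\mathcal K')\subset V(f\mathcal K)$. By Lemma 1.1.1(2), it is resolved for $\mathcal I\mathcal K'$. This proves the first assertion.

Applying that assertion to the ideals $\mathcal I\mathfrak m_x$ verifies the assumption of Theorem I, which gives the second. ∎

# Chapter 4. Patching

In this chapter $K/k$ is a function field of transcendence degree $d$, and we assume $(\mathrm A_d)$ and $(\mathrm B_d)$.

## §4.1. Absorbing one model.

**Lemma 4.1.1.** *Let $(X,\mathcal I)$ be a projective pair with function field $K$, and let $Y$ be any projective model of $K$. There is an admissible blowup $X_3\to X$ on which a valuation is resolved for $\mathcal I$ whenever it is resolved for $\mathcal I$ on $X$ or has a regular center on $Y$.*

*Proof.* Put $Z=\operatorname{Bad}(X,\mathcal I)$, with ideal $\mathcal Z$.

The closure of the graph of $Y\dashrightarrow X$ is the blowup of an ideal $\mathcal G$ on $Y$. By Theorem II, $\mathcal G$ has a strong resolution on the regular locus of $Y$. Blow up the schematic closure of its center, and then blow up $\mathcal G$. We obtain a projective model $Y'$ that dominates $X$ and is regular above the regular locus of $Y$. Write $Y'=\operatorname{Bl}_{\mathcal K_0}X$.

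Apply Theorem II again, to $\mathcal I\mathcal Z\mathcal K_0$ on the regular locus of $Y'$, and blow up the schematic closure of the center. By Lemma 1.1.2, the result is
$$X_2=\operatorname{Bl}_{\mathcal K}X\qquad\text{with}\qquad V(\mathcal K)\subset V(\mathcal I\mathcal Z\mathcal K_0).$$
By Lemma 1.1.1(2), every valuation with a regular center on $Y$ is resolved for $\mathcal I\mathcal Z\mathcal K$ on $X_2$.

Now use Proposition 2.1.1 with $X_1=X$. A valuation resolved on $X$ falls under case (i). Any other valuation with a regular center on $Y$ falls under case (ii). ∎

## §4.2. Proof of Theorem III.

The implications (3) ⇒ (2) ⇒ (1) are immediate. Assume (1), and let $(X,\mathcal I)$ be a pair with function field $K$.

We may assume $X$ is projective. Indeed, take a projective closure and extend $\mathcal I$ so that its zero locus contains the boundary. A strong resolution of this pair restricts to one of $(X,\mathcal I)$.

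The valuations having a regular center on a given projective model form an open subset of the Zariski–Riemann space of $K/k$. This space is quasi-compact [ZS60, VI, §17]. Hence there are projective models $Y_1,\dots,Y_n$ such that every valuation has a regular center on one of them.

Apply Lemma 4.1.1 successively with $Y_1,\dots,Y_n$. We obtain admissible blowups
$$X^{(n)}\to\cdots\to X^{(1)}\to X$$
such that every valuation with a regular center on one of $Y_1,\dots,Y_i$ is resolved on $X^{(i)}$. All valuations, and hence all points, are resolved on $X^{(n)}$. By Lemma 1.1.2, the composite is a strong resolution. ∎

**Remark 4.2.1.**

(1) Hypothesis $(\mathrm B_d)$ is used only through the first assertion of Theorem II. In Theorem III it may be replaced by the existence of local weak resolutions of ideals on regular $d$-dimensional varieties.

(2) The models $Y_i$ need have no relation to one another. Under the two hypotheses, a procedure for local uniformization in dimension $d$ may therefore depend on the valuation and on arbitrary choices of coordinates. Its invariants need not be upper semi-continuous.
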